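\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb,bm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\parskip \medskipamount
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\numberwithin{equation}{section}

\def\Z{\mathbb{Z}}
\def\bP{\mathbb{P}}
\def\bE{\mathbb{E}}
\def\hE{\widehat{\mathbb{E}}}
\def\hP{\widehat{\mathbb{P}}}
\def\cT{\mathcal{T}}
\def\cR{\mathcal{R}}
\def\cH{\mathcal{H}}
\def\cA{\mathcal{A}}
\def\cB{\mathcal{B}}
\def\cN{\mathcal{N}}
\def\bfm{\mathbf{m}}
\def\bfc{\mathbf{c}}
\def\dd{\mathsf{d}}
\def\bp{\overline{p}}
\newcommand{\cp}[2]{\mathrm{Cap}_{#1}(#2)}
\newcommand{\CA}{\mathrm{Cap}_{\gamma}(A)}
\newcommand{\1}{\mathbf{1}}
\renewcommand{\epsilon}{\varepsilon}
\allowdisplaybreaks

\begin{document}

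\title{\bf Sharp hitting probabilities for Minkowski sums of\\ random walks and branching random walks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider a Minkowski sum of independent ranges of simple random walks and infinite critical branching random walks in $\Z^d$, in any dimension where the sum is transient. We prove that it hits a set $A\subset B(0,r)$ from a point $z$ with probability $f(A)G(z)(1+\mathcal O(r/\|z\|))$, uniformly in $A$. Here $G$ is the Green's function of the sum, and $f(A)$ is the growth rate of the volume of its sausage. This answers a question of Asselah, Okada, Schapira and Sousi. The error term is optimal. It requires slightly more than two moments of the offspring distributions, with an exponent that is optimal for one tree, and it becomes $o(1)$ under finite variance alone. We also treat sums containing finite critical trees. Finally, the intersection equivalence between an infinite tree and the sum of two walks is extended to all sets and all starting points.
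\newline
\newline
\emph{Keywords and phrases.} Hitting probability, Minkowski sum, branching random walk, capacity, intersection equivalence.
\newline
MSC 2020 \emph{subject classifications.} 60G50; 60J45; 60J80.
\end{abstract}

\section{Introduction}
Asselah, Okada, Schapira and Sousi~\cite{AOSS25} showed that, for $d\ge5$, an infinite critical branching random walk and the Minkowski sum of two simple random walk ranges hit a distant finite set with comparable probabilities. They also found the order of the hitting probability for a sum of $N$ walks, and asked whether its ratio to the Green's function has a limit. In this paper we replace these comparisons by an asymptotic formula, which holds for every mixture of walks and trees, is uniform in the target, and has the best possible error term. Its constant is the one in the law of large numbers for the volume of the sausage.

\paragraph{The models.}
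Let $\mu$ be an offspring distribution with mean one and variance $\sigma^2\in(0,\infty)$. The associated \emph{invariant tree} has a spine $u_0,u_1,\dots$, and we regard $u_j$ as the parent of $u_{j-1}$. Independently for each $j\ge1$, the vertex $u_j$ has $l$ further children on the left of $u_{j-1}$ and $l'$ on its right, with probability $\mu(l+l'+1)$. The root $u_0$ has a $\mu$-distributed number of children. Each of these children starts an independent Bienaym\'e-Galton-Watson (BGW) tree with offspring distribution $\mu$. We label the vertices by $\Z$ in depth-first order (parents before children, left before right), the root having label $0$. The edges carry independent simple random walk steps, and $S_t$ is the sum of the steps between the root and the vertex $t$. The \emph{past} is $\cT_-=\{S_t:t<0\}$. The positions of the root and its descendants form the range $\cT_c$ of a critical branching random walk.

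Our object of study is
\[
W=W^1+\dots+W^N=\{x_1+\dots+x_N: x_i\in W^i\},\qquad P_A(z)=\bP\big((z+W)\cap A\neq\emptyset\big).
\]
The summands are independent, and each is of one of three types: a \emph{walk}, meaning the range $\cR_\infty$ of a simple random walk; an \emph{infinite tree} $\{0\}\cup\cT_-$; or a \emph{critical tree} $\cT_c$. The trees may have different offspring distributions $\mu_i$. Let $N_c$ be the number of critical trees. Put $D_i=2$ for a walk, $D_i=4$ for a tree of either type, and
\[
D=D_1+\dots+D_N,\qquad \gamma=d-D,\qquad \kappa=\gamma+2N_c .
\]
We always assume that $\gamma\ge1$.

Let $g$ be the Green's function of simple random walk. The expected local time of $W^i$ is $g$ for a walk or a critical tree, and $g+\frac{\sigma_i^2}{2}(g-\delta_0)*(g-\delta_0)$ for an infinite tree. The Green's function $G$ of $W$ is the convolution of these $N$ functions, and it decays like $\|z\|^{-\kappa}$. For a finite set $A$, the capacity $\CA$ is the inverse of the minimum of $\sum_{x,y}(1+\|x-y\|)^{-\gamma}\nu(x)\nu(y)$ over probability measures $\nu$ on $A$, with $\cp\gamma\emptyset=0$.

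\paragraph{Intersection equivalence.}
We first remove the restriction to distant finite sets from~\cite[Theorems~1.2 and~1.6]{AOSS25}.

\begin{theorem}\label{thm.IE}
Assume that $N_c=0$. Let $z\in\Z^d$, let $A\subset\Z^d$ be finite or infinite, and put $A_k=\{a\in A:2^k\le1+\|a-z\|<2^{k+1}\}$. Then
\begin{equation}\label{wiener}
P_A(z)\asymp 1\wedge\sum_{k\ge0}2^{-k\gamma}\cp{\gamma}{A_k}.
\end{equation}
In particular, if $d\ge5$, then $z+\cT_-$ and $z+\cR_\infty+\widetilde\cR_\infty$ hit $A$ with comparable probabilities, uniformly in $A$ and $z$.
\end{theorem}

For one tree, the qualitative Wiener test is due to Zhu~\cite{Zhu16b}. For mixed sums, the theorem of Bai, Chen and Peres~\cite{BCP25} gives the order of $P_A(z)$ when $\|z\|$ exceeds the diameter of $A$ by a logarithmic factor. Theorem~\ref{thm.IE} follows from known estimates by the classical argument behind Wiener's test. Its main role here is to provide the a priori bounds for what follows.

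\paragraph{Sharp asymptotics.}
Let $(S^i_t)_{t\in\Z}$ be a two-sided simple random walk if $W^i$ is a walk, and the process indexed by the invariant tree otherwise. Write $S^i[1,n]=\{S^i_1,\dots,S^i_n\}$, and define
\begin{equation}\label{def.f}
f(A)=\lim_{n\to\infty}\frac{\bE\big|A+S^1[1,n]+\dots+S^N[1,n]\big|}{n^N}.
\end{equation}
We shall see that the limit exists and that $f(A)\asymp\CA$. For $N$ walks it is the function $f_N$ of~\cite[Theorem~1.4]{AOSS25}, and for one tree it is Zhu's branching capacity $\mathrm{BCap}$. The optimal rate will be obtained under the following condition.
\begin{itemize}
\item[(M)] The offspring distribution of each infinite tree has a finite moment of order $2+\frac1{\gamma+2}$. If $\gamma=1$, that of each critical tree has a finite moment of some order larger than $2$.
\end{itemize}
Condition (M) is void for sums of walks, and a moment of order $7/3$ always suffices. Our main result is the following.

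\begin{theorem}\label{thm.main}
Assume that $N_c=0$. There is a function $\epsilon$, with $\epsilon(x)\to0$ as $x\to0$, such that for all $r\ge1$, all nonempty $A\subset B(0,r)$ and all $\|z\|\ge2r$,
\begin{equation}\label{eq.main}
\left|\frac{P_A(z)}{f(A)\,G(z)}-1\right|\le\epsilon\Big(\frac r{\|z\|}\Big).
\end{equation}
Under {\rm(M)} one can take $\epsilon(x)=Cx$.
\end{theorem}

For $N$ walks, this shows that the limit asked for in~\cite[Section~7]{AOSS25} exists and equals $f_N(A)$. It also identifies the ratio of the two probabilities compared in that paper.

\begin{corollary}
Let $d\ge5$, and suppose that $\mu$ has a finite moment of order $2+\frac1{d-2}$. Then uniformly over nonempty $A\subset B(0,r)$ and $\|z\|\ge2r$,
\[
\frac{\bP\big((z+\cT_-)\cap A\ne\emptyset\big)}{\bP\big((z+\cR_\infty+\widetilde\cR_\infty)\cap A\ne\emptyset\big)}
=\frac{\sigma^2}{2}\cdot\frac{\mathrm{BCap}(A)}{f_2(A)}\cdot\Big(1+\mathcal O\Big(\frac r{\|z\|}\Big)\Big).
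\]
Under finite variance alone, the error is $o(1)$ as $\|z\|/r\to\infty$.
\end{corollary}

For one walk, Theorem~\ref{thm.main} is classical~\cite[Proposition~6.5.1]{LL10}. For one tree and a fixed set, the limit is due to Zhu~\cite{Zhu16a}. For two walks and $A=\{0\}$, it follows from the work of Schapira~\cite{Sch20} on intersection probabilities. We are not aware of an asymptotic equivalent in any other case with $N\ge2$.

\paragraph{Critical trees.}
A critical tree may die out quickly, and this creates a second scale.

\begin{theorem}\label{thm.crit}
Assume that $N_c\ge1$. There are a constant $C$ and a function $\epsilon$, with $\epsilon(x)\to0$ as $x\to0$, such that for all $r\ge1$, all nonempty $A\subset B(0,r)$ and all $\|z\|\ge Cr^2$,
\[
\left|\frac{P_A(z)}{f(A)\,G(z)}-1\right|\le\epsilon\Big(\frac r{\|z\|}\Big)+\frac{Cr^4}{\|z\|^2}.
\]
Under {\rm(M)} one can take $\epsilon(x)=Cx$. If $N=1$, the last term can be omitted, and it is enough that $\|z\|\ge2r$.
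\end{theorem}

For such sums, the order of $P_A(z)$ was obtained in~\cite{BCP25} for $\|z\|\gtrsim r^2\sqrt{\log r}$, and by another method by Ishak~\cite{I26} for $\|z\|$ larger than a power of $r$. For a single critical tree, Bai, Delmas and Hu~\cite[Theorem~1.1]{BDH24} proved the rate $(r/\|z\|)^{\alpha}$ with $\alpha=\frac{d-4}{2(d-1)}$, for general steps and finite variance. For nearest neighbour steps we get $\alpha=1$, at the price of a moment of order larger than $2$ when $d=5$.

The rate, the moment exponent and the scale $r^2$ are all optimal, in the following sense.

\begin{proposition}\label{prop.opt}
\begin{itemize}
\item[$(i)$] For no $W$ can the rate $r/\|z\|$ be replaced by $o(r/\|z\|)$, even for sets containing $0$.
\item[$(ii)$] Let $W$ be one infinite tree, so that $\gamma+2=d-2$. For each $\theta\in(0,\frac1{d-2})$, there is an offspring distribution with a finite moment of order $2+\theta$ for which the left side of~\eqref{eq.main} with $A=\{0\}$ is not $\mathcal O(1/\|z\|)$.
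\item[$(iii)$] If $W$ is the sum of a walk and a critical tree, and $A=B(0,r)$, then $P_A(z)\gtrsim f(A)G(z)\,r^4/\|z\|^2$ for $\|z\|\ge2r$.
\end{itemize}
\end{proposition}

\paragraph{Method.}
We look at the sum from its lexicographically first visit to $A$. This choice of a visit goes back to Fitzsimmons and Salisbury~\cite{FS89}, and is used in~\cite{AOSS25}. The re-rooting of trees comes from Le Gall and Lin~\cite{LGL16} and Zhu~\cite{Zhu16a}. The main work is to show, uniformly in $A$, that a second visit at spatial scale $\ell$ has relative weight $(r/\ell)^\gamma$. Such a visit perturbs the Green's function by a relative amount $\ell/\|z\|$. Summing over dyadic scales gives the error $r/\|z\|$ when $\gamma\ge2$, but loses a logarithm when $\gamma=1$, for instance for two walks in $\Z^5$. We remove the logarithm by a cancellation, which comes from the exchangeability of the steps between two visits.

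\noindent\textbf{Notation.}
Constants, including those in $\lesssim$, $\asymp$ and $\mathcal O$, and the function $\epsilon$ may depend on $d$ and on the law of $W$, but never on $A$, $r$ or $z$. We write $B(x,r)$ for the closed Euclidean ball in $\Z^d$, and $p_n$ for the law of simple random walk at time $n$.

Theorem~\ref{thm.IE} is proved in Section~\ref{sec.IE}. Section~\ref{sec.first} describes the sum seen from its first hit, and Section~\ref{sec.second} estimates second hits. The cancellation is proved in Section~\ref{sec.cancel}. Section~\ref{sec.proofs} completes the proofs, and Section~\ref{sec.open} lists what remains open.

\section{Intersection equivalence}\label{sec.IE}

\subsection{Known estimates}
The capacity is increasing and subadditive, and $\cp\gamma B\le(1+\mathrm{diam}\,B)^\gamma$. Fix $c_0>0$. Let $B$ be finite and nonempty, and let $y\notin B$ satisfy $\mathrm{dist}(y,B)\ge c_0\,\mathrm{diam}(B)$. If $W$ is a sum of walks or a single infinite tree, then
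\begin{equation}\label{known.W}
P_B(y)\asymp\cp\gamma B\,\mathrm{dist}(y,B)^{-\gamma}.
\end{equation}
Moreover, for $d\ge5$,
\begin{equation}\label{known.c}
\bP\big((y+\cT_c)\cap B\ne\emptyset\big)\asymp\cp{d-4}B\,\mathrm{dist}(y,B)^{2-d}.
\end{equation}
For walks this is~\cite[Theorem~1.6]{AOSS25}, after cutting $B$ into a bounded number of pieces. For trees these are Zhu's estimates~\cite{Zhu16a,Zhu16b}, as recalled in~\cite[Section~2.4]{ASS23}, combined with $\mathrm{BCap}\asymp\mathrm{Cap}_{d-4}$ from~\cite[Corollary~1.4]{ASS23}. We also use Kolmogorov's estimate: a critical BGW tree with finite variance reaches generation $n$ with probability $\mathcal O(1/n)$.

A walk or an infinite tree $W^i$ consists of a simple random walk $X^i$ and of i.i.d.\ \emph{left forests}, attached at times $n\ge1$, which are empty for a walk. After a stopping time $\tau$, the point $X^i_\tau$ and everything that follows form an independent copy of $W^i$ translated by $X^i_\tau$.

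\subsection{Proof of Theorem~\ref{thm.IE}}
We may take $z=0$ and $0\notin A$. Put $w_k=2^{-k\gamma}\cp\gamma{A_k}\lesssim1$. Suppose first that $W$ is a sum of walks or a single infinite tree. By~\eqref{known.W}, the set $A_k$ is hit with probability of order $w_k$, which gives the upper bound.

For the lower bound, let $\tau^i(\ell)=\inf\{n:\|X^i_n\|\ge\ell\}$. Let $W^i[\ell,\ell']$ consist of the walk $X^i$ between times $\tau^i(\ell)$ and $\tau^i(\ell')$, and of the forests attached in $(\tau^i(\ell),\tau^i(\ell')]$. Fix a large power of two $\lambda$. For $2^k\ge\lambda$, put $\ell=2^k/\lambda$ and $\ell'=\lambda2^k$, and condition on each summand up to time $\tau^i(\ell)$.

The set $\sum_iW^i[\ell,\infty]$ is a copy of $W$ started within distance $2N\ell$ of the origin. It hits $A_k$ with probability at least $cw_k$, with $c$ independent of $\lambda$. If it does so and $\sum_iW^i[\ell,\ell']$ does not, then $A_k$ is hit by $W^i[\ell',\infty]+\sum_{l\neq i}W^l[\ell,\infty]$ for some $i$. This is a copy of $W$ started at distance at least $\ell'/2$, so it hits $A_k$ with probability $\mathcal O(\lambda^{-\gamma}w_k)$. For $\lambda$ large, $\sum_iW^i[\ell,\ell']$ therefore hits $A_k$ with conditional probability at least $cw_k/2$.

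As $k$ runs through a residue class modulo $2\log_2\lambda$, these events involve consecutive pieces of the summands. Hence $1-P_A(0)\le\exp(-\frac c2\sum w_k)$, the sum being over the $k\ge\log_2\lambda$ in any one class. Together with $P_A(0)\gtrsim w_k$ for the remaining $k$, this proves~\eqref{wiener} in the two cases considered.

In particular, an infinite tree and a sum of two walks hit every set with comparable probabilities. For general $W$, condition on all summands but one infinite tree, and replace this tree by two walks. Doing so for each tree in turn, as in~\cite{P96,BCP25}, reduces~\eqref{wiener} to the case of walks. Finally, removing the root from $\{0\}\cup\cT_-$ matters only when $0\in A$, and then $\cT_-$ hits $A$ with probability at least $1/(2d)$. \hfill$\square$

\subsection{Two consequences}
When $N_c=0$ and $A\subset B(0,r)$, Theorem~\ref{thm.IE} gives
\begin{equation}\label{apriori}
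P_A(z)\asymp\CA\|z\|^{-\gamma}\qquad\text{for }\|z\|\ge2r.
\end{equation}
The first consequence is that, for each $\lambda\ge1$,
\begin{equation}\label{sum.ball}
\sum_{\|z\|\le\lambda r}P_A(z)\le C_\lambda\, r^D\,\CA .
\end{equation}
Indeed, keeping only the part of $W^1$ after time $n$ gives $P_A\ge p_n*P_A$. For a suitable $n\asymp r^2$, one has $p_n+p_{n+1}\gtrsim r^{-d}$ on $B(0,(\lambda+3)r)$. It remains to apply~\eqref{apriori} at a point of norm between $2r$ and $3r$.

The second consequence lets us randomise the starting point. For an integer $r$, let $\tau$ be the first time at which a simple random walk $X$ has norm at least $\rho$, where $\rho$ is independent and uniform on $\{r,\dots,2r\}$. Let $\psi_r$ be the law of $X_\tau$. The exit distribution from a ball of radius $\rho$ is $\mathcal O(\rho^{1-d})$ by~\cite[Lemma~1.7.4]{L91}, so $\psi_r\lesssim r^{-d}\1_{B(0,3r)}$.

\begin{lemma}\label{lem.smooth}
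Assume that $N_c=0$ or $N=1$. If $A\subset B(0,r)$ and $L=\|z\|\ge100r$, then
\[
\Big|P_A(z)-\sum_y\psi_r(y)P_A(z+y)\Big|\lesssim\CA\,L^{-\kappa}\,(r/L)^2 .
\]
\end{lemma}

\begin{proof}[\bf Proof]
For a single critical tree, the branching property gives $0\le p_1*P_A-P_A\le\frac{\sigma^2}2(p_1*P_A)^2$ outside $A$. On $B(z,4r)$ we have $P_A\lesssim\CA L^{2-d}\lesssim L^{-2}$, by~\eqref{known.c}. Since $\bE[\tau]\lesssim r^2$, the result follows by optional stopping.

Now let $N_c=0$ and $W'=W^2+\dots+W^N$. Let $V$ be the part of $W^1$ up to time $\tau$. The difference to be estimated lies between $0$ and $\bP((z+V+W')\cap A\neq\emptyset)$. For $\ell\ge r$, let $v_\ell(z)$ be the probability that $z+(W^1\cap B(0,\ell))+W'$ hits $A$. We claim that
\begin{equation}\label{vell}
v_\ell(z)\lesssim\CA\,L^{-\gamma}\,(1\wedge\ell/L)^{D_1}.
\end{equation}
For $\ell\ge L/4$ this follows from~\eqref{apriori}. For $\ell<L/4$ and $N=1$, the left side vanishes. Otherwise, condition on $W^1$ and apply~\eqref{apriori} to $W'$, with a target contained in $B(0,2\ell)$. This shows that $\|z\|^{\gamma+D_1}v_\ell(z)$ is of the same order for all $\|z\|\ge4\ell$. Taking $\|z\|$ of order $\ell$ and using $v_\ell\le P_A$ gives~\eqref{vell}.

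If $W^1$ is a walk, then $V\subset W^1\cap B(0,3r)$ and we are done. If it is a tree, let $\ell\ge8r$ and $B\subset B(0,2\ell)\setminus B(0,\ell)$. By~\eqref{known.c} and~\eqref{known.W},
\[
\bP(V\cap B\ne\emptyset)\lesssim r^2\ell^{2-d}\cp{d-4}B\lesssim(r/\ell)^2\,\bP(W^1\cap B\ne\emptyset).
\]
Conditioning on $W'$, we get the upper bound $C\sum_\ell(r/\ell)^2v_{2\ell}(z)$, with $\ell$ running over $4r,8r,\dots$. We conclude by~\eqref{vell}, with $D_1=4$.
\end{proof}

\section{The sum seen from its first hit}\label{sec.first}
From now on $A\subset B(0,r)$ is nonempty, $r\ge4$ is a power of two, and $n_0=r^2$.

\subsection{An exact formula}
Each process $S^i$ is indexed by a tree with vertex set $\Z$. For an invariant tree, the \emph{backbone} is the spine, and the \emph{forest} at $u_j$ consists of the BGW trees started by its children off the spine. For a walk, the tree is the line $\Z$, the parent of $t$ is $t+1$, and $u_j=j$. The backbone is then the whole line, and there are no forests. Let $I_c$ be the set of indices of the critical trees. For $i\notin I_c$ we have $W^i=\{S^i_t:t\le0\}$. For $i\in I_c$, $W^i$ is the set of positions of the descendants of the root; a vertex counts among its own descendants.

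We use repeatedly that the law of each indexed tree is \emph{invariant under re-rooting}, that is, under subtracting $t$ from all labels and $S^i_t$ from all positions. See~\cite{LGL16,Zhu18,BW22} and~\cite[Proposition~2.2]{ASS23}.

Let $\dd$ be the graph distance, and $\dd(v)=\dd(0,v)$. For a vertex $v$, write $\dd(v)=j(v)+h(v)$, where $h(v)$ is its distance to the backbone. For tuples $s,t\in\Z^N$, put
\[
S_t=\sum_iS^i_{t_i},\qquad \dd(s,t)=\max_i\dd(s_i,t_i),\qquad J(t)=\min_ij(t_i),
\]
and write $s\prec t$ for the strict lexicographic order. Let $\cH_z=\{t\in\Z^N:z+S_t\in A\}$. This set has finite expected size, since $d>D$. For $a\in A$, we call the elements of $\cH_a$ \emph{hits}; the tuple $0$ is always one of them. For $\bfm\in\mathbb N^N$, define
\[
E(a)=\{\text{no hit } s\prec0\},\qquad E_{\bfm}(a)=\{\text{no hit } s\prec 0\text{ with }\dd(s_i)\le m_i\text{ for all }i\},
\]
\[
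\varrho=n_0\vee\max_{s\in\cH_a}\dd(s),\qquad\hE_{\bfm}[X]=\sum_{a\in A}\bE\big[\1_{E_{\bfm}(a)}X\big],
\]
where $X$ may depend on $a$. The corresponding finite measure is $\hP_\bfm$. An integer subscript stands for a constant vector, we set $\hE=\hE_{n_0}$, and we often omit $a$.

By symmetry, the expectation in~\eqref{def.f} is the expected number of $z$ for which $\cH_z$ meets $[1,n]^N$. Re-rooting at the first point of the intersection, it equals
$\sum_{t\in[1,n]^N}\sum_a\bP\big(\min(\cH_a\cap([1,n]^N-t))=0\big)$. As $\cH_a$ is finite, the limit~\eqref{def.f} exists, and
\begin{equation}\label{f.dual}
f(A)=\sum_{a\in A}\bP(E(a)).
\end{equation}
For walks this is~\cite[Lemma~2.4]{AOSS25}. For one tree it is Zhu's formula for $\mathrm{BCap}(A)$.

Let $\cA$ be the set of tuples $t$ such that $t_i$ is on the spine for all $i\in I_c$. Let $\cA^+$ be the set of $t\in\cA$ with $t_i\ge0$ for all $i\notin I_c$. For $t\in\cA$, let $\cH_z(t)$ be the set of $s\in\cH_z$ such that $s_i$ descends from $t_i$ for all $i\in I_c$. Let $V(a,t)$ be the event that $\min\cH_a(t)=0$, and that some $s\in\cH_a(t)$ satisfies $s_i\le t_i$ for all $i\notin I_c$.

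\begin{lemma}\label{lem.exact}
For all $z$, we have $P_A(z)=\sum_{a\in A}\bE\sum_{t\in\cA}\1(a+S_t=z)\1_{V(a,t)}$. Moreover, for $t\in\cA$:
\begin{itemize}
\item[$(i)$] if $J(t)>\varrho$, then $\1_{V(a,t)}=\1_{E(a)}\1(t\in\cA^+)$;
\item[$(ii)$] $V(a,t)\cup E(a)\subset E_{\bfm(t)}(a)$, where $m_i(t)=j(t_i)\wedge n_0$ for $i\in I_c$, and $m_i(t)=n_0$ otherwise.
\end{itemize}
\end{lemma}

\begin{proof}[\bf Proof]
The set $z+W$ meets $A$ exactly when some $s\in\cH_z(0)$ satisfies $s_i\le0$ for all $i\notin I_c$. Decompose this event according to the value $-t$ of $\min\cH_z(0)$ and to $a=z+S_{-t}$. Re-rooting at $-t$ gives the formula.

A vertex within distance $j$ of the root descends from $u_j$. This gives $(ii)$, and shows that $\cH_a(t)=\cH_a$ when $J(t)>\varrho$. Finally, $s_i\le t_i<0$ implies $j(s_i)\ge j(t_i)$. So when $J(t)>\varrho$, the last requirement in $V(a,t)$ fails if $t\notin\cA^+$, while $s=0$ meets it if $t\in\cA^+$.
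\end{proof}

\subsection{The local estimate}
Let $O^i_m$ be the largest value of $\|S^i_v\|$ over backbone vertices with $\dd(v)\le m$. The next lemma is the source of the uniformity in $A$.

\begin{lemma}\label{lem.local}
For all $p\ge0$, $i\le N$ and $\bfm\in\{0,\dots,n_0\}^N$,
\[
\hE_\bfm\big[(O^i_{m_i})^p\big]\le C_p\,(m_i+1)^{p/2}\,\CA\prod_{l=1}^N\Big(\frac{n_0}{m_l+1}\Big)^{D_l/2}.
\]
\end{lemma}

We first compare the late generations of a critical tree with an infinite tree.

\begin{claim}\label{cl.late}
Let $B\subset\Z^d$ and $l\ge2$. The probability that a critical branching random walk visits $B$ in some generation at least $l$ is at most $\frac Cl\,\bP((\{0\}\cup\cT_-)\cap B\neq\emptyset)$.
\end{claim}

\begin{proof}[\bf Proof]
Let $v_l(x)$ and $q(x)$ be these two probabilities when the processes start from $x$. Then $v_{l+1}\le p_1*v_l$, and $v_l\le C_0/(l+1)$. Let $\rho(x)$ be the probability that a left forest attached at $x$ hits $B$. Such a forest is nonempty with probability $\mu(0)>0$, so $\rho\ge\mu(0)\,p_1*v_l$ for every $l$. Put $\bar q=\rho+(1-\rho)q$, so that $q\ge p_1*\bar q$.

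Let $c=\min(\mu(0),1/C_0)/2$. We show by induction that $\bar q\ge cl\,v_l$, which is trivial for $l=0$. If it holds for $l$, then, since $cl\,p_1*v_l\le1/2$,
\[
\bar q\ge\rho+(1-\rho)\,cl\,p_1*v_l\ge cl\,p_1*v_l+\rho/2\ge c(l+1)\,v_{l+1}.
\]
Hence $q\ge c(l-1)\,p_1*v_{l-1}\ge c(l-1)v_l$.
\end{proof}

\begin{proof}[\bf Proof of Lemma~\ref{lem.local}]
Put $\Pi(\bfm)=\prod_l(m_l+1)^{D_l/2}$, and let $\Theta<\infty$ be the maximum of $\Pi(\bfm)\hE_\bfm[1]$ over $\{0,\dots,n_0\}^N$. Let $\Delta_m$ be the largest displacement of the $i$-th backbone between distances $m$ and $2m$ from the root. Then $O^i_{m_i}\le1+\sum_m\Delta_m$, the sum being over powers of two $m<m_i$. If $\bfm'$ is obtained from $\bfm$ by replacing $m_i$ with $m$, then $E_{\bfm'}$ contains $E_\bfm$ and is independent of $\Delta_m$. Thus
\[
\hE_\bfm[\Delta_m^p]\le C_p\,m^{p/2}\Big(\frac{m_i+1}{m+1}\Big)^{D_i/2}\frac{\Theta}{\Pi(\bfm)}.
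\]
By Minkowski's inequality for $p>4$, and then by H\"older's inequality for all $p$,
\begin{equation}\label{boot}
\hE_\bfm\big[(O^i_{m_i})^p\big]\le C_p\,(m_i+1)^{p/2}\,\Theta/\Pi(\bfm).
\end{equation}
It remains to prove that $\Theta\lesssim r^D\CA$. Put $O=\max_iO^i_{m_i}$. By~\eqref{boot}, there is a constant $\lambda$ such that $\Pi(\bfm)\hP_\bfm(O>\lambda r)\le\Theta/2$ for all $\bfm$.

Put $l_i=\lfloor m_i/4\rfloor$. Let $\mathcal J_i=\{l_i,\dots,2l_i\}$ if $l_i\ge2$, and $\mathcal J_i=\{0\}$ otherwise. Consider the descendants of the $i$-th root whose generation lies in $\mathcal J_i$, and let $\mathcal Z^i$ be the set of their positions. By re-rooting, the quantity
\[
\sum_{j_1\in\mathcal J_1,\dots,j_N\in\mathcal J_N}\hP_\bfm\Big(a+\sum_iS^i_{u_{j_i}}=z\Big)
\]
is the expected number of tuples $s\in\cH_z$ of such descendants, for which no $s'\in\cH_z$ with $s'\prec s$ satisfies $\dd(s_i,s_i')\le m_i$ for all $i$. Any two of these descendants are within distance $m_i$. So there is at most one such tuple, and none unless $z+\sum_i\mathcal Z^i$ meets $A$. Therefore
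\[
\prod_i(m_i+1)\cdot\hP_\bfm(O\le\lambda r)\lesssim\sum_{\|z\|\le(N\lambda+1)r}\bP\Big(\big(z+\sum_i\mathcal Z^i\big)\cap A\ne\emptyset\Big).
\]
For a walk, $\mathcal Z^i\subset W^i$. For a tree, Claim~\ref{cl.late} lets us replace $\mathcal Z^i$ by an infinite tree, gaining a factor $C/(m_i+1)$; this is trivial when $\mathcal J_i=\{0\}$. Now~\eqref{sum.ball}, applied to the resulting sum, gives $\Pi(\bfm)\hP_\bfm(O\le\lambda r)\lesssim r^D\CA$. Thus $\Theta\le\Theta/2+Cr^D\CA$.
\end{proof}

\subsection{Resampling and marking}\label{sec.mark}
Let $\cB$ be the $\sigma$-field generated by the steps on the backbones. Up to a constant, the event $E_\bfm$ can be decoupled from a few forests.

\begin{lemma}\label{lem.resample}
In each tree, fix at most two backbone vertices. If $X\ge0$ depends only on $\cB$ and on the forests at these vertices, then for all $a$ and $\bfm$,
\[
\bE\big[\1_{E_\bfm(a)}X\big]\lesssim\bE\big[\bP(E_\bfm(a)\mid\cB)\,X\big].
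\]
\end{lemma}

\begin{proof}[\bf Proof]
Define $E^\circ\supset E_\bfm(a)$ in the same way as $E_\bfm(a)$, but disregarding the tuples that use one of the fixed forests. Given $\cB$, the event $E^\circ$ is independent of these forests. So it suffices to show that $\bP(E^\circ\mid\cB)\lesssim\bP(E_\bfm(a)\mid\cB)$.

Call the forest at $u_0$ harmless if it is empty. Call the forest at $u_j$, $j\ge1$, harmless if it consists only of leaves, all on the right of $u_{j-1}$ and at the same position as $u_{j-1}$. Given $\cB$, all the fixed forests are harmless with probability bounded below. On this event, consider a hit that uses some of these leaves. Replacing each by the corresponding $u_{j-1}$ gives a hit whose coordinates have smaller labels and are no further from the root. Hence $E^\circ$ implies $E_\bfm(a)$ on this event.
\end{proof}

The \emph{shape} of a vertex $v$ consists of $j(v)$, $h(v)$ and the sign of its label. If $j(v),h(v)\ge1$, we call $u_{j(v)}$ the \emph{branch vertex} of $v$, and we define the \emph{degree} of $v$ as the number of children of its branch vertex. Otherwise the degree is $0$. The \emph{skeleton} of $v$ is the union of the backbone and of the path from the root to $v$. Put $\pi_i(\xi)=\1(\xi=0)+\xi^2\mu_i(\xi)$ for a tree, and $\pi_i=\delta_0$ for a walk. The measure $\pi=\prod_i\pi_i$ is finite.

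We use the standard many-to-one formula in the following form. The expectation of a sum over the tuples $t$ with a given shape and given degrees $\xi=(\xi_i)$ is a constant, at most $\pi(\xi)$, times an expectation $\bE^*$ with one marked tuple. Under $\bE^*$, the coordinates are independent, and the edges of the skeletons carry independent simple random walk steps. The rest consists of independent BGW trees attached to the skeletons. Their mean number is bounded at each vertex, except at the branch vertex, where it is at most $\xi_i$. Below the branch vertex, the marked vertex and its ancestors reproduce in the same way as the root and the spine.

\section{Second hits}\label{sec.second}

\subsection{One class of vertices}
Put $K=d+3$ and $\bp_T(x)=T^{-d/2}(1+\|x\|/\sqrt T)^{-K}$. For $T,T'\ge n_0$ and $l\ge0$, the following bounds are elementary:
\begin{equation}\label{kernels}
\bp_T*\bp_{T'}\lesssim\bp_{T+T'},\qquad p_l*\bp_T\lesssim\bp_{l+T},\qquad \bp_T(x+y)\le(1+\|y\|/r)^K\,\bp_T(x).
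\end{equation}
In addition, $p_l(x)\lesssim\bp_{l+n_0}(x)$ when $\|x\|\ge r$. By a \emph{test function centred at $y$} we mean either $\bp_{n_0}(\cdot-y)$, or $\1_{\{y\}}$ with $\|y\|\ge10Nn_0$.

\begin{claim}\label{cl.cube}
Let $C_1=8\sqrt d$, and suppose that $k\ge1$, or that $k=0$ and $\|x-y\|\ge C_1r$. The probability that a critical branching random walk from $y$ visits the cube $x+[0,r)^d$ in a generation belonging to $[kn_0,(k+1)n_0)$ is $\mathcal O\big(r^{d-2}\,\bp_{(k+1)n_0}(x-y)\big)$.
\end{claim}

\begin{proof}[\bf Proof]
Suppose that $k\le1$ and $\|x-y\|\ge C_1r$. Consider the particles of generation at most $2n_0$ that are the first in their line of descent to enter $B(x,C_1r/2)$. Their expected number is the probability that a walk enters this ball within $2n_0$ steps, which is $\mathcal O(r^d\bp_{n_0}(x-y))$. By~\eqref{known.c}, the descendants of each of them hit the cube with probability $\mathcal O(r^{-2})$. If $k=1$ and $\|x-y\|<C_1r$, use Kolmogorov's estimate. For $k\ge2$, apply the case $k=1$ to each particle of generation $(k-1)n_0$, and use~\eqref{kernels}.
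\end{proof}

Fix a shape and degrees $\xi$ for a tuple $t$. Cut each backbone into \emph{blocks} of $n_0$ consecutive edges, starting from the root. Cut the path from the backbone to $t_i$ in the same way, starting from the backbone; its last block may be shorter. For a block $b$ and $k\ge0$, the \emph{class} $(b,k)$ consists of the generations in $[kn_0,(k+1)n_0)$ of the BGW trees attached to the vertices of $b$. When $k=0$, it also contains the vertices of $b$. For a walk only $k=0$ occurs. The classes cover the tree.

Let $\bfc=(b_i,k_i)_{i\le N}$ be a tuple of classes, and let $w_i$ be the vertex of $b_i$ closest to the root. Let $\alpha_i$ be the number of edges common to the paths from the root to $t_i$ and to $w_i$. Put
\[
\beta_i=\dd(t_i)-\alpha_i,\qquad\beta'_i=\dd(w_i)-\alpha_i+k_in_0 .
\]
Let $\alpha,\beta,\beta'$ be the sums over $i$ of these quantities, and define
\[
M(\bfc)=n_0+\alpha+\beta',\qquad T(\bfc)=n_0+\beta+\min(\alpha,\beta').
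\]
Finally, let $\varpi(\bfc)$ be the product of $1+\xi_i/n_0$ over those $i$ for which $b_i$ contains the branch vertex of $t_i$.

\begin{lemma}\label{lem.class}
Let $\phi$ be a test function centred at $y$. Summing over the tuples $t$ with the given shape and degrees,
\begin{equation}\label{class.bound}
\hE\Big[\sum_t\phi(a+S_t)\,\1(\bfc\text{ contains a hit})\Big]\lesssim\pi(\xi)\,\varpi(\bfc)\,\CA\,r^d\,M(\bfc)^{-d/2}\,\bp_{T(\bfc)}(y).
\end{equation}
Also, with $\ell=\sum_i\dd(t_i)$, and for $\bfm\in\{0,\dots,n_0\}^N$,
\begin{equation}\label{nohit.bound}
\hE_\bfm\Big[\sum_t\phi(a+S_t)\Big]\lesssim\pi(\xi)\,\CA\,\bp_{n_0+\ell}(y)\prod_i\Big(\frac{n_0}{m_i+1}\Big)^{D_i/2}.
\end{equation}
\end{lemma}

\begin{proof}[\bf Proof]
Call \emph{special} the blocks $b_i$ and the backbone blocks that contain a root. Let $\Omega$ be $1$ plus $1/r$ times the largest spatial diameter of a special block.

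For $x\in r\Z^d$, we bound the indicator that $(b_i,k_i)$ visits $x+[0,r)^d$ by a variable $U_i(x)$. If $k_i=0$ and $b_i$ comes within distance $C_1r+1$ of $x$, put $U_i(x)=1$. Otherwise, let $U_i(x)$ be the number of BGW trees attached to $b_i$ that visit the cube in the relevant generations. The mean number of trees attached to $b_i$ is $\mathcal O(n_0)$, plus at most $\xi_i$ if $b_i$ contains the branch vertex. By Claim~\ref{cl.cube}, the mean of $U_i(x)$ given the skeletons is at most $C\Omega^Kr^d\,\bp_{(k_i+1)n_0}(x-S^i_{w_i})$, times the $i$-th factor of $\varpi(\bfc)$.

A hit $s$ satisfies $\|S_s\|\le2r$. So the indicator that $\bfc$ contains a hit is at most $U=\sum\prod_iU_i(x_i)$, the sum being over $x_1,\dots,x_N\in r\Z^d$ with $\|\sum_ix_i\|\le Cr$. By~\eqref{kernels},
\begin{equation}\label{U.bound}
\bE^*[U\mid\text{skeletons}]\lesssim\varpi(\bfc)\,\Omega^{NK}\,r^d\,\bp_{n_0(1+\sum_ik_i)}(S_w).
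\end{equation}
We can expand $\sum_t\phi(a+S_t)U$ into nonnegative terms, each involving in every tree only the forest that contains $t_i$ and at most one other forest. By Lemma~\ref{lem.resample}, we may thus replace $\1_{E_{n_0}(a)}$ by $\bP(E_{n_0}(a)\mid\cB)$, which depends only on special blocks. We then apply the many-to-one formula and~\eqref{U.bound}. Lemma~\ref{lem.local} gives
\begin{equation}\label{omega}
\sum_a\bE^*\big[\bP(E_{n_0}(a)\mid\cB)\,\Omega^p\big]\le C_p\,\CA\qquad\text{for all }p .
\end{equation}

Condition on the steps in the special blocks. Their contributions to $S_t$ and $S_w$ are $\mathcal O(r\Omega)$, and at most $3Nn_0$ in norm. The other steps on the paths to $t$ and $w$ form three independent sums: those common to both paths, those leading only to $t$, and those leading only to $w$. Let $\alpha^\circ$ and $\beta^\circ$ be the lengths of the first two, which differ from $\alpha$ and $\beta$ by at most $3Nn_0$. Let $\phi_0$ be $\bp_{n_0}$ or $\delta_0$, according to the type of $\phi$. Up to a power of $\Omega$, it remains to bound
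\[
\sum_xp_{\alpha^\circ}(x)\cdot(p_{\beta^\circ}*\phi_0)(y-\zeta-x)\cdot\bp_{n_0+\beta'}(x),
\]
where $\zeta$ is $a$ plus the special contribution to $S_t$.

If $\alpha\le\beta'+10Nn_0$, the last factor is $\mathcal O(M(\bfc)^{-d/2})$, and the rest sums to $(p_{\alpha^\circ+\beta^\circ}*\phi_0)(y-\zeta)$. Otherwise the first factor is $\mathcal O(M(\bfc)^{-d/2})$, and the rest sums to $(p_{\beta^\circ}*\phi_0*\bp_{n_0+\beta'})(y-\zeta)$. In both cases this remaining sum is $\mathcal O(\Omega^K\bp_{T(\bfc)}(y))$, by~\eqref{kernels}. When $\phi_0=\delta_0$, we use here that $\|y-\zeta\|\ge\|y\|/2\ge r$. With~\eqref{omega}, this proves~\eqref{class.bound}.

The proof of~\eqref{nohit.bound} is the same without the variable $U$, the special edges being the backbone edges within distance $m_i$ of the $i$-th root.
\end{proof}

\subsection{Summing over classes}
Put $e=(d-\kappa)/2$. Each infinite tree contributes $2$ to $e$, and each other summand contributes $1$.

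\begin{claim}\label{cl.count}
Let $M,T,n'\ge n_0$, and fix $\xi$. Consider the pairs made of a shape of $t\in\cA$ with $J(t)\le n'$, and of a tuple of classes with $M(\bfc)\le M$ and $T(\bfc)\le T$. The sum of $\varpi(\bfc)$ over these pairs is at most
\[
C\,(M/n_0)^{D/2}\,T^e\,(1\wedge n'/T)\prod_i(1+\xi_i/M).
\]
\end{claim}

\begin{proof}[\bf Proof]
In each coordinate we have $\alpha_i+\beta'_i\le M$, $\beta_i\le T$ and $\min(\alpha_i,\beta_i')\le T$. Consider an infinite tree, and write $(j,h,k)=(j(t_i),h(t_i),k_i)$. For some multiple $l$ of $n_0$, the triple $(\alpha_i,\beta_i,\beta'_i)$ equals
\[
(l,\;j-l+h,\;kn_0),\qquad(j,\;h,\;l-j+kn_0),\qquad\text{or}\qquad(j+l,\;h-l,\;kn_0).
\]
The three cases correspond to $w_i=u_l$ with $l\le j$, to $w_i=u_l$ with $l>j$, and to $w_i$ lying at distance $l$ from the spine on the path to $t_i$.

In the first two cases there are $\mathcal O((M/n_0)^2)$ choices for $(l,k)$. Then $h\le T$, and $j$ is within $T$ of $0$ or of $l$. In the third case there are $\mathcal O(TM/n_0)$ choices for $(l,h)$, and as many for $(j,k)$. The total is $\mathcal O((M/n_0)^2T^2)$. If $b_i$ contains the branch vertex, then $j$ determines $l$ up to $\mathcal O(1)$ choices, and the same count gives $\mathcal O(T^2M/n_0)$. The weighted total is thus $\mathcal O((M/n_0)^2T^2(1+\xi_i/M))$.

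For a critical tree, $h=0$ and the total is $\mathcal O((M/n_0)^2T)$. For a walk, $h=k=0$ and it is $\mathcal O(TM/n_0)$. In all cases, imposing $j\le n'$ allows one factor $T$ to be replaced by $n'$.
\end{proof}

For $\eta\in(0,1]$, define
\[
\chi(\eta)=\sum_{\xi}\pi(\xi)\min\Big(1,\;\eta^{\gamma/2}\prod_i(1+\xi_i\eta)\Big),
\]
the sum being over the $\xi$ that vanish except at the infinite trees. Then $\chi(\eta)\ge\eta^{\gamma/2}$, and $\chi(\eta)\to0$ as $\eta\to0$, by dominated convergence. Expand the product, and use $\min(1,x)\le x^{\theta}$ with $\theta=1/(\gamma+2)$ on each term that contains some $\xi_i$. This gives
\begin{equation}\label{chi.M}
\chi(\eta)\lesssim\eta^{\gamma/2}+\eta^{\theta(\gamma/2+1)}\lesssim\eta^{1/2}\qquad\text{under (M)}.
\end{equation}
We also put $Y_n=a+\sum_iS^i_{u_n}$.

\begin{proposition}\label{prop.second}
Let $n,n'\ge n_0$ and $\eta=n_0/n$. Let $\phi$ be a test function centred at $y$, with $\|y\|\ge r$. Then, for $p\in\{0,1,2\}$,
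\begin{align}
\hE\Big[\1(\varrho\ge n)\sum_{t\in\cA,\ J(t)\le n'}\phi(a+S_t)\Big]&\lesssim\CA\,\chi(\eta)\,\|y\|^{-\kappa}\Big(1\wedge\frac{n'}{\|y\|^2}\Big),\label{second.1}\\
\hE\big[\1(\varrho\ge n)\,\|Y_{2n}\|^p\big]&\lesssim\CA\,\eta^{\gamma/2}\,n^{p/2},\label{second.2}\\
\hE\big[\1(\varrho\ge n)\,\phi(Y_{2n})\big]&\lesssim\CA\,\eta^{\gamma/2}\,n\,\|y\|^{-d-2}\qquad\text{if }16\|y\|^2\ge n.\label{second.3}
\end{align}
The value $n'=\infty$ is allowed.
\end{proposition}

\begin{proof}[\bf Proof]
If $\varrho\ge n$, then some tuple of classes with $M(\bfc)\ge n/3$ contains a hit. For dyadic $M$ and $T\ge n_0$, we have
\[
\sum_{M\ge n/3}r^dM^{-d/2}(M/n_0)^{D/2}\lesssim\eta^{\gamma/2},\qquad
\sum_{T}T^e\Big(1\wedge\frac{n'}T\Big)\bp_T(y)\lesssim\|y\|^{-\kappa}\Big(1\wedge\frac{n'}{\|y\|^2}\Big).
\]
Fix $\xi$, and let $Q=\pi(\xi)\CA\|y\|^{-\kappa}(1\wedge n'/\|y\|^2)$. By~\eqref{class.bound} and Claim~\ref{cl.count}, the tuples with degrees $\xi$ contribute at most $CQ\,\eta^{\gamma/2}\prod_i(1+\xi_i/n)$ to~\eqref{second.1}. By~\eqref{nohit.bound} they also contribute at most $CQ$, since $\mathcal O(T^e(1\wedge n'/T))$ shapes have $\ell\le T$ and $J(t)\le n'$. Taking the minimum, using $1/n\le\eta$, and summing over $\xi$ proves~\eqref{second.1}.

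For the other two bounds, apply~\eqref{class.bound} to $t=(u_{2n},\dots,u_{2n})$. Then $\varpi=1$ and $T(\bfc)\lesssim n$, and $\mathcal O((M/n_0)^{D/2})$ tuples of classes have $M(\bfc)\le M$. As $\bp_T(y)\le T^{3/2}\|y\|^{-d-3}$, we get~\eqref{second.3}. Moreover, $\|x\|^p\lesssim\sum_y\|y\|^p\,\bp_{n_0}(x-y)$ and $\sum_y\|y\|^p\,\bp_T(y)\lesssim T^{p/2}$. Hence
\begin{equation}\label{class.moment}
\hE\big[\|Y_{2n}\|^p\,\1(\bfc\text{ contains a hit})\big]\lesssim\CA\,n^{p/2}\,r^dM(\bfc)^{-d/2},
\end{equation}
and summing over $\bfc$ gives~\eqref{second.2}.
\end{proof}

\section{Cancellation of the first order term}\label{sec.cancel}
For $n\ge n_0$, write $\eta=n_0/n$, and define the vector
\[
\mathbf d_n=\hE\big[\1_{E_n\setminus E_{2n}}\,Y_{2n}\big].
\]
By~\eqref{second.2}, $\|\mathbf d_n\|\lesssim\CA\sqrt n\,\eta^{\gamma/2}$. When $\gamma=1$, this bound is not summable over dyadic $n$, and we need to improve it.

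\begin{lemma}\label{lem.cancel}
Suppose that all offspring distributions have a finite moment of order $2+\theta$, for some $\theta>0$. Then there is $c>0$ such that $\|\mathbf d_n\|\lesssim\CA\sqrt n\,\eta^{\gamma/2+c}$.
\end{lemma}

\begin{proof}[\bf Proof]
Put $R=\eta^{-1/(4N+4d)}$ and $m=\lceil n/R\rceil$. We may assume that $\eta$ is small, so that $100Nn_0\le m\le n/4$. Call a tuple $s$ \emph{regular} if
\[
n+m<\dd(s)\le2n-m,\qquad j(s_i)>2m\ \text{ for all }i,\qquad h(s_i)>m\ \text{ for all trees}.
\]
Call a hit $s$ \emph{$m$-first} if there is no hit $s'\prec s$ with $\dd(s,s')\le m$. Let $\cN$ be the number of regular $m$-first hits with $s_1<0$, which for a regular tuple is equivalent to $s\prec0$. Let $\cN'$ count those among them for which there is a hit $s'$ with $m<\dd(s')\le2n$ and $\dd(s,s')>m$. Let $F$ be the event that some hit $s$ with $n<\dd(s)\le2n$ is not regular. We claim that on $E_m$,
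\begin{equation}\label{approx}
\big|\1_{E_n\setminus E_{2n}}-\cN\big|\le\1_F+\cN' .
\end{equation}
Suppose that $\cN=0$ and that $E_n\setminus E_{2n}$ holds. The first hit with $\dd(s)\le2n$ then has $s\prec 0$ and $\dd(s)>n$. It cannot be regular, as it would be counted in $\cN$; so $F$ holds. If $\cN=1$, then $E_{2n}$ fails. If $E_n$ fails too, there is a hit with $m<\dd(s')\le n$, so $\cN'=1$. Finally, if $\cN\ge2$ then $\cN'=\cN$, because distinct $m$-first hits are more than $m$ apart. This proves~\eqref{approx}, and hence
\begin{equation}\label{three}
\|\mathbf d_n\|\le\big\|\hE_m[\cN\,Y_{2n}]\big\|+\hE\big[\1_F\|Y_{2n}\|\big]+\hE_m[\cN']^{1/2}\,\hE_m\big[\cN\|Y_{2n}\|^2\big]^{1/2}.
\end{equation}

\emph{Step 1: the main term.} Fix one of the $\mathcal O(n^{D/2})$ regular shapes, and degrees $\xi$, and apply the many-to-one formula to $s$. In each coordinate, the balls of radius $m$ around the root and around $s_i$ are disjoint, independent and identically distributed. If $a+S_s=b\in A$, then $s$ is $m$-first exactly when the second family of balls realises $E_m(b)$.

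Condition on all these balls, and write
\[
a+S_s=\zeta+Z,\qquad Y_{2n}=\zeta'+Z_1+Z_2 .
\]
Here $\zeta$ and $\zeta'$ are determined by $a$ and the balls. The variable $Z$ is the sum of the $k\asymp n$ steps outside the balls on the paths to $s$, the variable $Z_1$ is the sum of $k_1$ of these same steps, and $Z_2$ is an independent sum of $\mathcal O(n)$ steps. By exchangeability of the steps of $Z$,
\begin{equation}\label{exchange}
\bE^*\big[Y_{2n}\1(Z=x)\mid\text{balls}\big]=\Big(\zeta'+\frac{k_1}{k}\,x\Big)p_k(x).
\end{equation}
We also have $\bE^*[\|Z_1\|^2\1(Z=x)]\lesssim n^{1-d/2}$. To see this, split the steps of $Z$ into two halves. For the part of $Z_1$ in one half, use the other half to bound the probability that $Z=x$.

We apply these facts with $x=b-\zeta$. Both $\|x\|$ and $\|\zeta'\|$ are at most a constant times $r$ plus the largest of the variables $O^i_m$ for the two families of balls. Since $E_m\subset E_{n_0}$, Lemma~\ref{lem.local} gives $\hE_m[(O^i_m)^p]\lesssim\CA\,m^{p/2}$. Now sum over $a$, $b$, the shapes and the degrees, and use $\CA\,n^{(D-d)/2}\lesssim\eta^{\gamma/2}$. We obtain
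\begin{equation}\label{step1}
\big\|\hE_m[\cN\,Y_{2n}]\big\|\lesssim\CA\,\eta^{\gamma/2}\sqrt m,\qquad\hE_m\big[\cN\|Y_{2n}\|^2\big]\lesssim\CA\,\eta^{\gamma/2}\,n .
\end{equation}
The same computation shows that the tuples with some degree larger than $R$ contribute $\mathcal O(\CA\,\eta^{\gamma/2}R^{-\theta})$ to $\hE_m[\cN]$.

\emph{Step 2: irregular hits.} Use the classes defined by the backbones. If $n<\dd(s)\le2n$ and $s$ is not regular, then for some $i$, one of $\dd(s_i)$, $j(s_i)$ or (for a tree) $h(s_i)$ lies in one of a few fixed intervals of length $\mathcal O(m)$. So only $\mathcal O((m/n)(n/n_0)^{D/2})$ tuples of classes are concerned, and they all have $M(\bfc)\ge n/3$. By~\eqref{class.moment},
\begin{equation}\label{step2}
\hE\big[\1_F\|Y_{2n}\|\big]\lesssim\CA\,\eta^{\gamma/2}\sqrt n\cdot m/n .
\end{equation}

\emph{Step 3: three hits.} Fix a regular shape for $s$, and degrees at most $R$. Define the classes using the skeleton of $s$. The hit $s'$ in the definition of $\cN'$ lies in one of $\mathcal O((n/n_0)^{D/2})$ tuples of classes $\bfc$. The three distances between $0$, $s$ and $s'$ exceed $m$. So each of $\alpha+\beta$, $\alpha+\beta'$ and $\beta+\beta'$ is at least $m-3n_0$, and at least two of $\alpha,\beta,\beta'$ exceed $m/3$.

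We now follow the proof of~\eqref{class.bound}, with $s$ in place of $t$. We sum over $b=a+S_s\in A$, and retain only that both $0$ and $s$ are $n_0$-first. After resampling around the root and applying the many-to-one formula, the neighbourhood of $s$ has the same law as that of the root. Each term of $U$ involves at most one of its forests per tree. So Lemma~\ref{lem.resample} applies a second time, to the event $E_{n_0}(b)$ around $s$.

Declare special also the skeleton edges within distance $n_0$ of the $s_i$. Then~\eqref{omega} holds with the two conditional probabilities, summed over $a$ and $b$, and with $\CA^2$ on the right. By~\eqref{U.bound}, what remains is $r^d\varpi(\bfc)$ times a sum of the form
\[
\sum_xp_{\alpha^\circ}(x)\,p_{\beta^\circ}(y-x)\,\bp_{n_0+\beta'}(x).
\]
Two of the three factors are $\mathcal O(m^{-d/2})$, and the third has a bounded sum, so this is $\mathcal O(m^{-d})$. Also $\varpi(\bfc)\lesssim R^N$. The tuples with degrees at most $R$ therefore contribute to $\hE_m[\cN']$ at most a constant times
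\[
\CA^2\,R^N\,n^{D/2}(n/n_0)^{D/2}\,r^dm^{-d}\lesssim\CA\,\eta^{\gamma}R^{N+d}\le\CA\,\eta^{\gamma/2+1/4}.
\]
With the end of Step~1, this gives $\hE_m[\cN']\lesssim\CA\,\eta^{\gamma/2}(R^{-\theta}+\eta^{1/4})$. Inserting this bound, \eqref{step1} and~\eqref{step2} into~\eqref{three} finishes the proof.
\end{proof}

\section{Proofs of the main results}\label{sec.proofs}

\subsection{Proof of Theorems~\ref{thm.main} and~\ref{thm.crit}}
Let $L=\|z\|$, and round $r$ up to a power of two which is at least $4$. We treat two cases together.
\begin{itemize}
\item[(a)] $N_c=0$ or $N=1$, and $L\ge100r$. We put $\psi=\psi_r$.
\item[(b)] $N_c\ge1$ and $L\ge100Nr^2$. We put $\psi=\delta_0$.
\end{itemize}
In both cases, for $\|y\|\ge L/4$, the function $\psi(\cdot-y)$ is at most a constant times a test function centred at $y$. Put $\overline P_A(z)=\sum_v\psi(v)P_A(z+v)$. By Lemma~\ref{lem.smooth}, it suffices to estimate $\overline P_A(z)$.

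Let $\widetilde G=(g-\delta_0)^{*e}\prod_i\sigma_i^2/2$, the product being over the infinite trees. Recall that $g(x)=a_d\|x\|^{2-d}+\mathcal O(\|x\|^{-d})$, see~\cite[Theorem~4.3.1]{LL10}. Comparing sums with integrals, an induction gives $g^{*k}(x)=a_{d,k}\|x\|^{2k-d}(1+\mathcal O(1/\|x\|))$ for $2k<d$. Hence there is a function $\Gamma(x)=c_*\|x\|^{-\kappa}$, with $c_*>0$, such that
\begin{equation}\label{green}
G(x)=\Gamma(x)\big(1+\mathcal O(1/\|x\|)\big),\qquad\widetilde G(x)=\Gamma(x)\big(1+\mathcal O(1/\|x\|)\big).
\end{equation}
Below, $n$ runs over $n_0,2n_0,4n_0,\dots$, and $n_1$ is the largest such number not exceeding $L^2$. We put
\[
\Lambda=\sum_{t\in\cA^+}\psi(a+S_t-z),\qquad\mathcal E=\frac rL+\sum_{n\le n_1}\chi\Big(\frac{n_0}n\Big)\frac n{L^2}.
\]

\paragraph{Reduction to the event $E$.}
By Lemma~\ref{lem.exact},
\begin{equation}\label{reduce}
\big|\overline P_A(z)-\hE[\1_E\Lambda]\big|\le\hE\Big[\sum_{t\in\cA,\ J(t)\le\varrho}\psi(a+S_t-z)\Big]+\Sigma .
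\end{equation}
Here $\Sigma$ is the sum over $a$ of the expectation of $\sum_t\1_{E_{\bfm(t)}(a)}\psi(a+S_t-z)$, over the $t\in\cA$ with $j(t_i)<n_0$ for some $i\in I_c$. In the first term, split according to whether $\varrho\in[n,2n)$ for some $n<n_1$, or $\varrho\ge n_1$. Apply~\eqref{second.1} with $n'=2n$ and $n'=\infty$ respectively. This shows that the first term is $\mathcal O(\CA L^{-\kappa}\mathcal E)$.

If $N_c=0$, then $\Sigma=0$. In case (a) with one critical tree, Lemma~\ref{lem.local} with $p=d$ gives
\[
\Sigma\lesssim r^{-d}\sum_{j<n_0}\hP_j\big(O^1_j\ge L/2\big)\lesssim\CA\,r^2L^{-d}=\CA\,L^{-\kappa}(r/L)^2 .
\]
In case (b), fix the nonempty set $I$ of indices $i\in I_c$ with $j(t_i)<n_0$, and the values $j_i=j(t_i)$ for $i\in I$. Sum~\eqref{nohit.bound} over the shapes and degrees of the other coordinates, of which $\mathcal O(T^{e-|I|})$ shapes have $\ell\le T$. We get the bound $C\,\CA L^{-\kappa-2|I|}\prod_{i\in I}(n_0/(j_i+1))^2$. Summing over the $j_i$ and over $I$ gives
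\[
\Sigma\lesssim\CA\,L^{-\kappa}\,r^4/L^2 .
\]

\paragraph{Expansion scale by scale.}
We write
\begin{equation}\label{telescope}
\1_E=\1_{E_{n_0}}-\sum_{n<n_1}\1_{E_n\setminus E_{2n}}-\1_{E_{n_1}\setminus E}.
\end{equation}
On the last event $\varrho\ge n_1$. So by~\eqref{second.1} and~\eqref{second.2},
\[
\hE\big[\1_{E_{n_1}\setminus E}\,(\Lambda+\Gamma(z))\big]\lesssim\CA\,L^{-\kappa}\mathcal E .
\]
Now let $B$ be $E_n\setminus E_{2n}$ with $n<n_1$, or $E_{n_0}$ with $n=n_0$, and put $\eta=n_0/n$. The event $B$ implies $\varrho\ge n$, and is determined by the vertices with $j(v)\le2n$. By~\eqref{second.1}, the tuples with $J(t)\le2n$ contribute $\mathcal O(\CA\,\chi(\eta)\,nL^{-\kappa-2})$ to $\hE[\1_B\Lambda]$. Given the vertices with $j(v)\le 2n$, the other tuples contribute to $\Lambda$ a mean of exactly $\sum_y\psi(Y_{2n}-y)\widetilde G(z-y)$. By~\eqref{green} and Taylor's formula, this mean equals
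\[
\Gamma(z)-\nabla\Gamma(z)\cdot Y_{2n}+\mathcal O\Big(L^{-\kappa}\Big(\frac rL+\frac{\|Y_{2n}\|^2}{L^2}\Big)+\sum_{\|y\|\ge L/4}\psi(Y_{2n}-y)\widetilde G(z-y)\Big).
\]
The last sum is only needed when $\|Y_{2n}\|>L/2$. We integrate the error terms using~\eqref{second.2}, \eqref{second.3} and $\sum_{\|y\|\ge L/4}\|y\|^{-d-2}\widetilde G(z-y)\lesssim L^{-\kappa-2}$. This gives
\[
\hE[\1_B\Lambda]=\Gamma(z)\,\hE[\1_B]-\nabla\Gamma(z)\cdot\hE[\1_BY_{2n}]+\mathcal O\Big(\CA\,L^{-\kappa}\Big(\eta^{\gamma/2}\,\frac rL+\chi(\eta)\frac n{L^2}\Big)\Big).
\]
For $B=E_{n_0}$, we have $\|\hE[Y_{2n_0}]\|\lesssim r\,\CA$, by~\eqref{second.2}. Sum according to~\eqref{telescope}, and recall from~\eqref{f.dual} that $\hE[\1_E]=f(A)\lesssim\CA$. With~\eqref{reduce}, \eqref{green} and Lemma~\ref{lem.smooth}, we arrive at
\begin{equation}\label{final}
\big|P_A(z)-f(A)G(z)\big|\lesssim\CA\,L^{-\kappa}\Big(\mathcal E+\frac{r^4}{L^2}\,\1_{\rm(b)}\Big)+L^{-\kappa-1}\sum_{n<n_1}\|\mathbf d_n\| .
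\end{equation}

\paragraph{Conclusion.}
Under finite variance, $\mathcal E$ is a function of $r/L$ that tends to $0$ with $r/L$, because $\chi(\eta)\to0$. Also $\sum_{n<n_1}\|\mathbf d_n\|\lesssim r\,\CA\log(L/r)$, by~\eqref{second.2}.

Under (M), we have $\mathcal E\lesssim r/L$ by~\eqref{chi.M}. Moreover $\sum_n\|\mathbf d_n\|\lesssim r\,\CA$, by~\eqref{second.2} if $\gamma\ge2$, and by Lemma~\ref{lem.cancel} if $\gamma=1$.

When $N_c=0$, comparing~\eqref{final} with~\eqref{apriori} as $L\to\infty$ shows that $f(A)\asymp\CA$. This remains true for $N_c\ge1$, since $f$ does not change when critical trees are replaced by infinite ones. Dividing~\eqref{final} by $f(A)G(z)$ proves both theorems, except for bounded $L/r$ when $N_c=0$ or $N=1$. In that range, the ratio $P_A(z)/(f(A)G(z))$ is bounded, by~\eqref{apriori} or~\eqref{known.c}. \hfill$\square$

The corollary follows by applying Theorem~\ref{thm.main} to one infinite tree and to two walks.

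\subsection{Proof of Proposition~\ref{prop.opt}}
$(i)$ Let $A=\{0,x\}$, with $r=\|x\|$ large, and let $z$ be a large multiple of $x$. Both $A$ and $A-x$ contain $0$ and lie in $B(0,r)$. We have $P_A(z)=P_{A-x}(z-x)$ and $f(A)=f(A-x)$, whereas $G(z-x)/G(z)-1\asymp r/\|z\|$ by~\eqref{green}. So one of the two relative errors is at least $cr/\|z\|$.

$(ii)$ Take $\theta<\theta'<1/(d-2)$, and a critical $\mu$ with $\mu(k)\asymp k^{-3-\theta'}$ for large $k$. The number $\xi$ of trees in a left forest has mean $\sigma^2/2$, and $\bE[\xi\1(\xi\ge x)]\asymp x^{-\theta'}$. Let $q(y)$ be the probability that a critical tree rooted at a uniform neighbour of $y$ hits $0$. By Theorem~\ref{thm.crit}, $q(y)=f(\{0\})g(y)(1+\mathcal O(1/\|y\|))$. A union bound along the spine gives
\[
P_{\{0\}}(z)\le g(z)+\sum_yg(z-y)\,\bE[1\wedge\xi q(y)].
\]
Moreover, $\bE[1\wedge\xi q]\le\frac q2\big(\sigma^2-\bE[\xi\1(\xi\ge2/q)]\big)$. Keeping the negative term only for $\|y\|\asymp\|z\|$, we get
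\[
P_{\{0\}}(z)\le f(\{0\})G(z)\Big(1+\frac C{\|z\|}-\frac c{\|z\|^{\theta'(d-2)}}\Big).
\]
This proves the claim, since $\theta'(d-2)<1$.

$(iii)$ The walk alone hits $B(0,r)$ with probability of order $(r/\|z\|)^{d-2}$, while $f(A)G(z)\lesssim r^{d-6}\|z\|^{4-d}$. \hfill$\square$

\section{Open problems}\label{sec.open}

\paragraph{Moments.} We have shown that the exponent in (M) is optimal only for a single infinite tree. We do not know whether it is optimal for every sum, nor whether the extra moment for critical trees is needed when $\gamma=1$.

\paragraph{Critical trees at intermediate distances.} For $N\ge2$, Theorem~\ref{thm.crit} says nothing when $2r\le\|z\|\le Cr^2$. In this range, configurations in which some critical trees stay small can dominate. It would be interesting to find an expansion of $P_A(z)$ with one term for each set of small trees.

\paragraph{Other steps and critical dimensions.} Our proofs are written for nearest neighbour steps, and do not cover the general step distributions of~\cite{BDH24}. They also use $d>D$ throughout. When $d=D$ and the sum contains critical trees, the hitting probability should have a logarithmic correction, with a leading constant that does not depend on $A$.

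\begin{thebibliography}{AOSS25}

\bibitem[AOSS25]{AOSS25} A. Asselah, I. Okada, B. Schapira, P. Sousi. Branching random walks and Minkowski sum of random walks. Probab. Theory Related Fields 191 (2025), 1289--1322. Statement numbers refer to arXiv:2308.12948 (August 2023).

\bibitem[ASS23]{ASS23} A. Asselah, B. Schapira, P. Sousi. Local times and capacity for transient branching random walks. arXiv:2303.17572.

\bibitem[BCP25]{BCP25} T. Bai, X. Chen, Y. Peres. Minkowski sum of fractal percolation and random sets. Math. Proc. Cambridge Philos. Soc. 179 (2025), 557--578.

\bibitem[BDH24]{BDH24} T. Bai, J.-F. Delmas, Y. Hu. Branching capacity and Brownian snake capacity. arXiv:2402.13735.

\bibitem[BW22]{BW22} T. Bai, Y. Wan. Capacity of the range of tree-indexed random walk. Ann. Appl. Probab. 32 (2022), 1557--1589.

\bibitem[FS89]{FS89} P. J. Fitzsimmons, T. S. Salisbury. Capacity and energy for multiparameter Markov processes. Ann. Inst. H. Poincar\'e Probab. Statist. 25 (1989), 325--350.

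\bibitem[I26]{I26} J. Ishak. Capacities and hitting times for simple and (critical) branching random walk sausages. arXiv:2610.12160.

\bibitem[L91]{L91} G. F. Lawler. Intersections of random walks. Birkh\"auser, 1991.

\bibitem[LL10]{LL10} G. F. Lawler, V. Limic. Random walk: a modern introduction. Cambridge University Press, 2010.

\bibitem[LGL16]{LGL16} J.-F. Le Gall, S. Lin. The range of tree-indexed random walk. J. Inst. Math. Jussieu 15 (2016), 271--317.

\bibitem[P96]{P96} Y. Peres. Intersection-equivalence of Brownian paths and certain branching processes. Comm. Math. Phys. 177 (1996), 417--434.

\bibitem[Sch20]{Sch20} B. Schapira. Capacity of the range in dimension 5. Ann. Probab. 48 (2020), 2988--3040.

\bibitem[Zhu16a]{Zhu16a} Q. Zhu. On the critical branching random walk I: branching capacity and visiting probability. arXiv:1611.10324.

\bibitem[Zhu16b]{Zhu16b} Q. Zhu. On the critical branching random walk II: branching capacity and branching recurrence. arXiv:1612.00161.

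\bibitem[Zhu18]{Zhu18} Q. Zhu. Branching interlacements and tree-indexed random walks in tori. arXiv:1812.10858.

\end{thebibliography}
\end{document}
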